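\documentclass[a4paper, reqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\CE}{C_{\mathrm{EEP}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{A short proof of uniform convergence to equilibrium for \\ drift-diffusion models with trap-assisted recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fellner and Kniely proved that a drift-diffusion model for electrons, holes and trapped states equilibrates exponentially fast, at a rate independent of the lifetime $\varepsilon$ of the trapped states. We give a short proof of their theorem and of the entropy-entropy production inequality behind it.

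The idea is to compare a state with an equilibrium that is read off from the state itself and may carry a different charge. The inequality then follows from one quadratic identity and the Poincar\'e--Sobolev inequality. Its constant is explicit, does not depend on the total charge, and grows logarithmically in the $L^1$-bound, which is the optimal order. The Shockley--Read--Hall model $\varepsilon=0$ is covered by the same proof.
\end{abstract}

\section{Introduction and main results}
The subject of this article is the large-time behaviour of the system
\begin{equation}\label{eqsystem}
\begin{cases}
\begin{aligned}
\partial_t n &= \nabla \cdot J_n + R_n, \\
\partial_t p &= \nabla \cdot J_p + R_p, \\
\varepsilon\,\partial_t n_{tr} &= R_p - R_n,
\end{aligned}
\end{cases}
\end{equation}
whose fluxes and recombination rates are
\begin{gather*}
J_n := \nabla n + n\nabla V_n, \qquad J_p := \nabla p + p\nabla V_p, \qquad \mu_n:=e^{-V_n}, \qquad \mu_p:=e^{-V_p},\\
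R_n := \frac{1}{\tau_n}\Big(n_{tr} - \frac{n}{n_0\mu_n}(1-n_{tr})\Big), \qquad
R_p := \frac{1}{\tau_p}\Big(1-n_{tr} - \frac{p}{p_0\mu_p}\,n_{tr}\Big).
\end{gather*}
The constants $n_0,p_0,\tau_n,\tau_p$ are positive, and $\varepsilon\in[0,\varepsilon_0]$ with $\varepsilon_0>0$ arbitrary.

The model goes back to Shockley, Read and Hall \cite{SR52,H52}. Electrons and holes in a semiconductor, with densities $n$ and $p$, recombine by way of immobile traps, of which a fraction $n_{tr}\in[0,1]$ is occupied. The parameter $\varepsilon$ measures how long an electron stays trapped. The limit $\varepsilon\to0$ was justified in \cite{GMS07}.
\medskip

We pose \eqref{eqsystem} on a bounded, connected Lipschitz domain $\Omega\subset\mathbb R^m$ with $|\Omega|=1$, and require the normal components of $J_n$ and $J_p$ to vanish on $\partial\Omega$. Of the potentials we only assume $V_n,V_p\in W^{1,\infty}(\Omega)$.

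\begin{notation}
We write $\ol f:=\int_\Omega f\dx$ and $\ln_+ s:=\ln\max\{s,1\}$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$. We set
\[
w_n:=n_0\mu_n,\qquad w_p:=p_0\mu_p,\qquad
\kappa:=\max\{n_0,p_0,n_0^{-1},p_0^{-1}\}\,e^{\max\{\|V_n\|_\infty,\|V_p\|_\infty\}},
\]
so that $\kappa^{-1}\le w_n,w_p\le\kappa$. The exponent $q:=2+2/m$ is subcritical, and $S=S(\Omega)$ denotes the constant in the classical Poincar\'e--Sobolev inequality
\begin{equation}\label{eqPS}
\|f-\ol f\|_q^2\le S\,\|\nabla f\|_2^2\qquad\text{for all } f\in H^1(\Omega).
\end{equation}
A \emph{state} is a triple $U=(n,p,n_{tr})$ of non-negative functions in $L^1(\Omega)$ with $n_{tr}\le1$. Its \emph{charge} is
\[
Q(U):=\ol n-\ol p+\varepsilon\,\ol{n_{tr}}.
\]
As in \cite{FK20}, we associate with it the functions
\[
a:=\sqrt{n/w_n},\qquad b:=\sqrt{p/w_p},\qquad c:=\sqrt{n_{tr}},\qquad d:=\sqrt{1-n_{tr}}.
\]
\end{notation}

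\begin{definition}\label{defsolution}
A \emph{global weak solution} is a family of states $U(t)$, $t\ge0$, with the following properties for every $T>0$. The densities $n,p$ are bounded on $(0,T)\times\Omega$ and belong to
\[
W_2(0,T):=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)\hookrightarrow C([0,T];L^2(\Omega)).
\]
For a.e.\ $t$ and all $\varphi\in H^1(\Omega)$ we have $\langle\partial_tn,\varphi\rangle=\int_\Omega(R_n\varphi-J_n\cdot\nabla\varphi)\dx$, and likewise for $p$. Finally, $\varepsilon n_{tr}\in H^1(0,T;L^2(\Omega))$, and the last equation of \eqref{eqsystem} holds a.e.
\end{definition}

The solutions constructed in \cite[Theorem 1.1]{FK20} from bounded initial data are of this kind. Our results apply to every such solution and use nothing else from the existence theory. The choice $\varphi=1$ shows that $Q(U(t))$ is constant in time.
\medskip

With $h(s|t):=s\ln(s/t)-s+t\ge0$, the entropy is
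\[
E(U):=\int_\Omega\Big(h(n|w_n)+h(p|w_p)+\varepsilon\int_{1/2}^{n_{tr}}\ln\frac{s}{1-s}\,\mathrm ds\Big)\dx,
\]
and its production is
\begin{align}
D(U)&:=\int_\Omega\Big(\frac{|J_n|^2}{n}+\frac{|J_p|^2}{p}-R_n\ln\frac{n(1-n_{tr})}{w_n n_{tr}}-R_p\ln\frac{p\,n_{tr}}{w_p(1-n_{tr})}\Big)\dx\nonumber\\
&\phantom{:}=\int_\Omega\Big(4w_n|\nabla a|^2+4w_p|\nabla b|^2+\frac{\psi(a^2d^2,c^2)}{\tau_n}+\frac{\psi(b^2c^2,d^2)}{\tau_p}\Big)\dx,\label{eqD}
\end{align}
where $\psi(s,t):=(s-t)\ln(s/t)$. The second line defines $D$ for all states under the usual conventions: $\psi(0,0)=0$, $\psi(s,0)=\psi(0,s)=\infty$ for $s>0$, and $D=\infty$ unless $a,b\in H^1(\Omega)$.

All fluxes and rates vanish at the equilibria
\begin{equation}\label{eqfamily}
U_\ell:=\big(\ell^2w_n,\ \ell^{-2}w_p,\ \theta_\ell\big),\qquad \theta_\ell:=\frac{\ell^2}{1+\ell^2},\qquad \ell>0.
\end{equation}
The map $\ell\mapsto Q(U_\ell)$ is continuous and strictly increasing from $-\infty$ to $\infty$. Hence, for each $M\in\mathbb R$, exactly one member $U_\infty=(n_\infty,p_\infty,n_{tr,\infty})=U_{\ell_\infty}$ of this family has charge $M$. It is the equilibrium of \cite{FK20}, where $n_*=n_0\ell_\infty^2$ and $p_*=p_0\ell_\infty^{-2}$.
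\medskip

The next two theorems contain the main results of Fellner and Kniely \cite[Theorems 1.6 and 1.8]{FK20}. The first is an entropy-entropy production (EEP) inequality.

\begin{theorem}[EEP-inequality]\label{theoremeep}
Let $M\in\mathbb R$, $M_1>0$ and $\varepsilon\in[0,\varepsilon_0]$. Every state with $Q(U)=M$ and $\ol n,\ol p\le M_1$ satisfies
\[
E(U)-E(U_\infty)\le \CE\,D(U),
\]
where
\begin{equation}\label{eqconstant}
\CE:=\max\{\kappa S,\tau_n,\tau_p\}\,\Big(5\kappa\big(m+2+\ln_+(\kappa M_1)\big)+2\varepsilon_0\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Exponential convergence]\label{theoremconvergence}
Let $\varepsilon\in[0,\varepsilon_0]$, and let $U$ be a global weak solution with initial state $U_I=(n_I,p_I,n_{tr,I})$ and charge $M:=Q(U_I)$. Then
\begin{equation}\label{eqlaw}
E(U(t_1))+\int_{t_0}^{t_1}D(U(t))\dt=E(U(t_0))\qquad\text{for all } 0\le t_0\le t_1<\infty.
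\end{equation}
Put $E_I:=E(U_I)$, $E_\infty:=E(U_\infty)$, and define the $\varepsilon$-independent constants
\[
M_1:=2\Big(\kappa+\varepsilon_0+\int_\Omega\big(h(n_I|w_n)+h(p_I|w_p)\big)\dx\Big),\qquad K:=\CE^{-1}.
\]
Then, for all $t\ge0$,
\begin{gather}
E(U(t))-E_\infty\le(E_I-E_\infty)\,e^{-Kt},\label{eqdecay}\\
\|n-n_\infty\|_1^2+\|p-p_\infty\|_1^2+\varepsilon\|n_{tr}-n_{tr,\infty}\|_1^2\le4M_1(E_I-E_\infty)\,e^{-Kt}.\label{eqdecayL1}
\end{gather}
\end{theorem}

\begin{remark}[The Shockley--Read--Hall model]
For $\varepsilon=0$, the last equation of \eqref{eqsystem} determines $n_{tr}=n_{tr}^{eq}(n,p)\in(0,1)$, and
\[
R_n=R_p=R:=\frac{1-a^2b^2}{\tau_n(1+b^2)+\tau_p(1+a^2)}.
\]
Then \eqref{eqsystem} is the Shockley--Read--Hall model, $E$ is its entropy, and the two reaction terms in $D$ add up to $-R\ln(a^2b^2)$. Theorems 1.6$'$ and 1.8$'$ of \cite{FK20} are therefore the case $\varepsilon=0$ of the theorems above.
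\end{remark}

The explicit entropy method for reaction-diffusion systems was developed in \cite{DF06,DF08,MHM15,FT17} and applied to semiconductor recombination in \cite{DFM08}. The proof in \cite{FK20} follows this line and measures every quantity against $U_\infty$. It bounds $U_\infty$ uniformly in $\varepsilon$ and treats constant states by a case analysis of the signs that the conservation law permits. General states require a splitting of $\Omega$, further cases for small averages, a logarithmic Sobolev inequality, and an indirect diffusion estimate for $n_{tr}$. A limiting argument then gives $\varepsilon=0$. The later paper \cite{FK21} includes a self-consistent potential, which we do not treat. Its EEP-inequality assumes $L^\infty$-bounds and a small $\varepsilon_0$, so it does not yield Theorem \ref{theoremeep}.

Our proof needs none of these steps. It starts from the fact that $E(U)-E(U_\infty)$ is at most the entropy of $U$ relative to \emph{any} $U_\ell$. We may thus forget the conservation law and choose $\ell$ to suit the state, and we take
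\begin{equation}\label{eqchoice}
\ell-\frac1\ell=\ol a-\ol b.
\end{equation}
For this $\ell$, a quadratic identity shows that the reaction terms control the distance of $\ol a$, $\ol b$ and $n_{tr}$ from their values at $U_\ell$. The identity holds pointwise in $n_{tr}$. Hence $n_{tr}$ is never averaged, and its lack of diffusion causes no difficulty.

Several ingredients are known. The starting fact is a form of Csisz\'ar's Pythagorean identity \cite{Csi75}. Reference states that depend on the given state are used in the same spirit in the Holley--Stroock argument \cite{HS87} and for the Becker--D\"oring equations \cite{JN03,CEL17}. Square-root variables and inequalities like those of Lemma \ref{lemmaelementary} are standard since \cite{DF06,DF08}. Lemma \ref{lemmaholder} adapts the usual derivation of logarithmic Sobolev inequalities from Sobolev inequalities. What we have not found in the literature is the choice \eqref{eqchoice}, together with the estimate it gives in Proposition \ref{propkey}.
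\medskip

\underline{Outline:}
Section \ref{sectionequilibrium} removes the conservation law. Section \ref{sectionlemma} provides elementary bounds for $h$, and Section \ref{sectionabstract} contains the quadratic identity. Both theorems are proven in Section \ref{sectionconvergence}, except for the law \eqref{eqlaw}, which is verified in the Appendix.

\section{Properties of the equilibria}\label{sectionequilibrium}
The entropy of a state relative to $U_\ell$ is
\[
H_\ell(U):=\int_\Omega\Big(w_n\,h(a^2|\ell^2)+w_p\,h(b^2|\ell^{-2})+\varepsilon\,T_\ell(n_{tr})\Big)\dx\ \ge0,
\]
where $T_\ell(s):=h(s|\theta_\ell)+h(1-s|1-\theta_\ell)$. Explicitly,
\begin{equation}\label{eqT}
T_\ell(s)=s\ln s+(1-s)\ln(1-s)-2s\ln\ell+\ln(1+\ell^2).
\end{equation}
In particular, $T_1(s)=\int_{1/2}^s\ln\frac{z}{1-z}\,\mathrm dz\in[0,\ln2]$ and $H_1=E$.

\begin{lemma}[Change of equilibrium]\label{lemmachange}
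If $Q(U)=M$, then
\[
E(U)-E(U_\infty)=H_{\ell_\infty}(U)\le H_\ell(U)\qquad\text{for all }\ell>0.
\]
\end{lemma}
\begin{proof}
From $h(s|t)=h(s|1)-s\ln t+t-1$ and \eqref{eqT} we obtain
\[
H_\ell(U)=E(U)-2\,Q(U)\ln\ell+k_\ell
\]
with a number $k_\ell$ independent of $U$. As $U$ and $U_\infty$ have the same charge,
\[
E(U)-E(U_\infty)=H_\ell(U)-H_\ell(U_\infty).
\]
It remains to note that $H_\ell(U_\infty)\ge0$, with equality for $\ell=\ell_\infty$.
\end{proof}

\section{Some technical lemmata}\label{sectionlemma}
\begin{lemma}\label{lemmaelementary}
For $s\ge0$ and $t>0$,
\begin{gather}
(s-t)^2\le h(s^2|t^2)\le2\Big(1+\ln_+\frac st\Big)(s-t)^2,\label{eqh}\\
h(s|t)\le\frac{(s-t)^2}{t},\qquad\qquad\psi(s^2,t^2)\ge4(s-t)^2.\label{eqpsi}
\end{gather}
The last inequality also holds for $t=0$.
\end{lemma}
\begin{proof}
By homogeneity, let $t=1$. The function $F(s):=h(s^2|1)$ satisfies $F(s)-(s-1)^2=2s\,h(s|1)\ge0$. Moreover, $F(1)=F'(1)=0$ and $F''(s)=4(1+\ln s)$, so Taylor's formula gives the upper bound in \eqref{eqh}. The inequalities \eqref{eqpsi} follow from $\ln s\le s-1$ and from $|\ln s|\ge2|s-1|/(s+1)$, respectively. The case $t=0$ is clear from the conventions for $\psi$.
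\end{proof}

\begin{lemma}\label{lemmaholder}
For $0\le f\in L^q(\Omega)$ and $\ell>0$,
\[
\int_\Omega h(f^2|\ell^2)\dx\le2\Big(m+2+\ln_+\frac{\ol f}{\ell}\Big)\|f-\ell\|_q^2.
\]
\end{lemma}
\begin{proof}
We may assume $\ol f>0$. Put $r:=m+1$, so that $\frac1r+\frac2q=1$. Since $\ln_+z\le rz^{1/r}$,
\[
1+\ln_+(f/\ell)\le1+\ln_+(\ol f/\ell)+r\,(f/\ol f)^{1/r}.
\]
The right hand side has $L^r$-norm at most $1+\ln_+(\ol f/\ell)+r$. Now integrate \eqref{eqh} and apply H\"older's inequality.
\end{proof}

\section{An abstract version of the EEP-inequality}\label{sectionabstract}
The following statement about real numbers is the core of the proof.

\begin{proposition}\label{propkey}
Given $\alpha,\beta\ge0$, let $\ell$ be the positive solution of $\ell-1/\ell=\alpha-\beta$, and set
\[
\delta:=\alpha-\ell=\beta-1/\ell.
\]
For $c,d\ge0$ with $c^2+d^2=1$, let $\sigma^2:=(\alpha d-c)^2+(\beta c-d)^2$. Then
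\[
\delta^2\le\sigma^2\qquad\text{and}\qquad T_\ell(c^2)\le4\sigma^2.
\]
Moreover, $\ln_+(\alpha/\ell)$ and $\ln_+(\beta\ell)$ are both at most $\ln_+(\alpha\beta)$.
\end{proposition}
\begin{proof}
Consider the vectors $X:=(\ell d-c)\,(1,-1/\ell)$ and $Y:=(d,c)$ in $\mathbb R^2$, and put $z:=(\ell d-c)^2/\ell\ge0$. Then
\[
(\alpha d-c,\ \beta c-d)=X+\delta Y,\qquad|X|^2=(\ell+1/\ell)\,z,\qquad X\cdot Y=z,\qquad|Y|=1.
\]
Because $\ell+1/\ell+2\delta=\alpha+\beta$, expanding $|X+\delta Y|^2$ gives the identity
\begin{equation}\label{eqidentity}
\sigma^2=\delta^2+(\alpha+\beta)\,z.
\end{equation}
Hence $|\delta|\le\sigma$, and $|X|\le\sigma+|\delta|\le2\sigma$. By \eqref{eqpsi} and the Cauchy--Schwarz inequality $(\ell d+c)^2\le\ell^2+1$,
\[
T_\ell(c^2)\le\frac{(c^2-\theta_\ell)^2}{\theta_\ell(1-\theta_\ell)}=\frac{(\ell d-c)^2(\ell d+c)^2}{\ell^2}\le|X|^2\le4\sigma^2.
\]
Finally, the numbers $\alpha/\ell=1+\delta/\ell$ and $\beta\ell=1+\delta\ell$ lie on the same side of $1$, and their product is $\alpha\beta$.
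\end{proof}

\section{EEP-inequality and convergence to the equilibrium}\label{sectionconvergence}
\begin{proof}[\bf Proof of Theorem \ref{theoremeep}]
We may assume $D(U)<\infty$. By \eqref{eqD}, \eqref{eqPS} and \eqref{eqpsi},
\begin{equation}\label{eqrho}
\rho^2:=\|a-\ol a\|_q^2+\|b-\ol b\|_q^2+\|ad-c\|_2^2+\|bc-d\|_2^2\le\tfrac14\max\{\kappa S,\tau_n,\tau_p\}\,D(U).
\end{equation}
We apply Proposition \ref{propkey} with $\alpha:=\ol a$ and $\beta:=\ol b$ to the numbers $c(x),d(x)$, for each $x\in\Omega$. Note that $\ell$ and $\delta$ do not depend on $x$. Since $c,d\le1$ and $\|\cdot\|_2\le\|\cdot\|_q$,
\[
\int_\Omega\sigma^2\dx=\|(ad-c)-(a-\ol a)d\|_2^2+\|(bc-d)-(b-\ol b)c\|_2^2\le2\rho^2.
\]
Integrating the two estimates of the proposition therefore yields
\[
\delta^2\le2\rho^2\qquad\text{and}\qquad\int_\Omega T_\ell(n_{tr})\dx\le8\rho^2.
\]
As $a-\ell=(a-\ol a)+\delta$ and $b-1/\ell=(b-\ol b)+\delta$, we also have
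\[
\|a-\ell\|_q^2+\|b-1/\ell\|_q^2\le2\rho^2+4\delta^2\le10\rho^2.
\]
We now use Lemma \ref{lemmachange}, then Lemma \ref{lemmaholder} for the pairs $(a,\ell)$ and $(b,1/\ell)$, and the last claim of Proposition \ref{propkey}:
\[
E(U)-E(U_\infty)\le H_\ell(U)\le\Big(20\kappa\big(m+2+\ln_+(\ol a\,\ol b)\big)+8\varepsilon\Big)\rho^2.
\]
The theorem follows from \eqref{eqrho} and $\ol a\,\ol b\le\kappa\sqrt{\ol n\,\ol p}\le\kappa M_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theoremconvergence}]
The law \eqref{eqlaw} is proven in the Appendix. Together with Lemma \ref{lemmachange}, it gives $E_\infty\le E(U(t))\le E_I$. By \eqref{eqh}, every state satisfies
\[
n\le2w_n+2(\sqrt n-\sqrt{w_n})^2\le2\kappa+2h(n|w_n),
\]
and likewise for $p$. Since $T_1\le\ln2$, the averages of $n(t)$, $p(t)$, $n_\infty$ and $p_\infty$ are thus at most $2\kappa+2E_I\le M_1$. So Theorem \ref{theoremeep} applies at all times. By \eqref{eqlaw}, the function $\phi(t):=E(U(t))-E_\infty$ is locally absolutely continuous, with $\phi'=-D\le-K\phi$ a.e. This proves \eqref{eqdecay}.

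For integrable $f\ge0$ and $g>0$, the Cauchy--Schwarz inequality and \eqref{eqh} give
\[
\|f-g\|_1^2\le\|\sqrt f+\sqrt g\|_2^2\,\|\sqrt f-\sqrt g\|_2^2\le2(\ol f+\ol g)\int_\Omega h(f|g)\dx.
\]
We apply this to $(n,n_\infty)$, $(p,p_\infty)$ and $(n_{tr},n_{tr,\infty})$. All six averages are at most $M_1$, because $M_1\ge1$. The left hand side of \eqref{eqdecayL1} is therefore at most $4M_1H_{\ell_\infty}(U(t))$, which equals $4M_1\phi(t)$ by Lemma \ref{lemmachange}.
\end{proof}

\begin{remark}[The logarithm in \eqref{eqconstant} is necessary]
Fix $M$ and $\varepsilon$, and let $L:=\operatorname{diam}\Omega$ and $\nu:=\|x_1-\ol{x_1}\|_2^2>0$. For $k>0$, define a state with $a,b>0$ by
\[
a-b=kx_1-s,\qquad ab=1,\qquad n_{tr}=\frac{a^2}{1+a^2},
\]
where $s\in\mathbb R$ is chosen, by the intermediate value theorem, such that $Q(U)=M$. Both reaction terms vanish and $|\nabla a|+|\nabla b|=k$, so that $D(U)\le4\kappa k^2$.

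We have $\ol{a^2}+\ol{b^2}\ge\|a-b\|_2^2\ge\nu k^2$. If $a-b$ had only one sign, one of $a,b$ would be bounded by $1$, and $|M|$ would be at least $\nu k^2/\kappa-\kappa-\varepsilon$. For large $k$, therefore, $a-b$ changes sign. Then $a,b\le1+kL$, and $\ol n,\ol p\le M_1:=\kappa(1+kL)^2$. On the other hand, Jensen's inequality gives $E(U)\ge\kappa^{-1}h(\nu k^2/2\,|\,1)$ for large $k$, while $E(U_\infty)$ is fixed. Any admissible constant in Theorem \ref{theoremeep} is thus at least $\big(\nu/(8\kappa^2)+o(1)\big)\ln M_1$ as $M_1\to\infty$.
\end{remark}

\section*{Appendix: Proof of the entropy production law}
We prove \eqref{eqlaw} by regularising the logarithms, which makes pointwise lower bounds on the solution unnecessary. Let $u:=a^2=n/w_n$ and $v:=b^2=p/w_p$, so that $J_n=w_n\nabla u$ and $J_p=w_p\nabla v$. For $\eta\in(0,1]$, put
\[
E^\eta:=\int_\Omega\Big(w_nh(u+\eta|1)+w_ph(v+\eta|1)+\varepsilon h(c^2+\eta|\tfrac12)+\varepsilon h(d^2+\eta|\tfrac12)\Big)\dx.
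\]
If $G\in C^2(\mathbb R)$ has bounded second derivative, then the chain rule
\[
\Big[\int_\Omega w_nG(n/w_n)\dx\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\big\langle\partial_tn,G'(n/w_n)\big\rangle\dt
\]
holds for all $n\in W_2(0,T)$. Indeed, it is clear on the dense subspace $C^1([0,T];H^1(\Omega))$ (see \cite[Proposition 23.23]{Zei90}), and both sides are continuous on $W_2(0,T)$. We take $G(s)=h(s+\eta|1)$ for $s\ge0$, extended quadratically to $s<0$, and argue in the same way for $p$. We also multiply the third equation of \eqref{eqsystem} by $\ln\frac{c^2+\eta}{d^2+\eta}$; this is legitimate for $\varepsilon=0$ as well. The sum of the three identities is
\begin{multline}\label{eqregularised}
E^\eta(t_0)-E^\eta(t_1)=\int_{t_0}^{t_1}\!\!\int_\Omega\Big(w_n\frac{|\nabla u|^2}{u+\eta}+w_p\frac{|\nabla v|^2}{v+\eta}\\
+\frac{ud^2-c^2}{\tau_n}\ln\frac{(u+\eta)(d^2+\eta)}{c^2+\eta}+\frac{vc^2-d^2}{\tau_p}\ln\frac{(v+\eta)(c^2+\eta)}{d^2+\eta}\Big)\dx\dt.
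\end{multline}

Let $\eta\downarrow0$. Since $u$ and $v$ are bounded, $E^\eta(t_i)\to E(U(t_i))$.

The first integrand in \eqref{eqregularised} equals $4w_n|\nabla\sqrt{u+\eta}|^2$ and increases. At a time where its integral over $\Omega$ stays bounded, weak compactness gives $a\in H^1(\Omega)$. Whenever $a\in H^1(\Omega)$, the integrand equals $4w_n|\nabla a|^2a^2/(a^2+\eta)$. It then tends to $4w_n|\nabla a|^2$, since $\nabla a=0$ a.e.\ on $\{a=0\}$. Monotone convergence thus produces the first term of \eqref{eqD}.

The third integrand, multiplied by $\tau_n$, converges pointwise to $\psi(ud^2,c^2)$. It can be written as
\[
\Big[ud^2\ln\big((u+\eta)(d^2+\eta)\big)+c^2\ln(c^2+\eta)\Big]+\Big[-c^2\ln\big((u+\eta)(d^2+\eta)\big)-ud^2\ln(c^2+\eta)\Big].
\]
The first bracket is bounded uniformly in $\eta$, because $s\ln(s+\eta)$ is so for bounded $s\ge0$. The second is bounded at $\eta=1$ and increases as $\eta\downarrow0$. Dominated and monotone convergence produce the third term of \eqref{eqD}.

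The two terms involving $v$ are symmetric to these. Hence the right hand side of \eqref{eqregularised} tends to $\int_{t_0}^{t_1}D(U(t))\dt$, which proves \eqref{eqlaw}.\qed

\end{document}
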